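\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\F{\mathbb F}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{On the Karchmer--Raz--Wigderson conjecture for partial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The composition of Boolean functions $f$ in $m$ variables and $g$ in $n$ variables is
$(f\diamond g)(x^1,\ldots,x^m)=f(g(x^1),\ldots,g(x^m))$.
Karchmer, Raz, and Wigderson conjectured that the formula depth $D$ is roughly additive
under composition. Even the inequality
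$D(f\diamond g)\ge D(g)+\varepsilon D(f)-O(\log mn)$, with any fixed $\varepsilon>0$,
would imply $\mathrm P\not\subseteq\mathrm{NC}^1$.
We prove unconditionally that this inequality is false for every $\varepsilon>0$
if $g$ may be partial. Namely, for infinitely many $m$ there is a partial function $g$ with
$\log n\le m^{3/4}$ and $D(g)\ge m-m^{3/4}$ such that
$D(f\diamond g)\le D(g)+m^{3/4}$ for all $f$ in $m$ variables.
The same holds for the logarithm of formula size.
\end{abstract}

\section{Introduction.}

We study how the complexity of formulas behaves under composition of functions.
Karchmer, Raz, and Wigderson \cite{KRW} conjectured that
$D(f\diamond g)\approx D(f)+D(g)$ for nonconstant Boolean functions $f$ and $g$,
and showed that this would give an explicit function of superlogarithmic depth.
Their argument needs much less than additivity. It is enough to have, for some
constant $\varepsilon>0$,
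\begin{equation}\label{e:weak}
D(f\diamond g)\ \ge\ D(g)+\varepsilon D(f)-O(\log mn),
\end{equation}
where $m$ and $n$ are the numbers of variables of $f$ and $g$.

Composition theorems are known when the inner function is the parity \cite{Has,DM}
or is replaced by the universal relation \cite{GMWW}, for a wide class of inner
functions in the monotone setting \cite{RMNPR}, and, in a weaker form, for the so-called
strong composition \cite{Meir}.
In the opposite direction, A.~Karchmer and M.~Karchmer \cite{KK} recently found
total functions $F$ in $n$ variables with $D(F)=2\log n+O(\log\log n)$ and
$D(F\diamond F)=3\log n+O(\log\log n)$.
The loss in their example is logarithmic, so it is absorbed by the error term
of (\ref{e:weak}).

The conjecture is usually approached through the Karchmer--Wigderson game \cite{KW}.
This game is defined for an arbitrary pair of disjoint sets of binary words, that is, for a
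partial function (see, e.\,g., \cite{Meir,CKMS}).
We settle the question in this generality, and the answer is negative:
a hard outer function can add almost nothing to the depth of a hard inner function.
The validity of (\ref{e:weak}) for total functions is not decided here,
see Remark~\ref{r:total}.

Let $\F$ be the field of two elements. The identity matrix is denoted by $I$,
and logarithms are binary.

\begin{definition}[partial function, composition]
A \emph{partial function} in $n$ variables is a map $g$ from a subset of $\F^n$ to $\F$.
It is \emph{total} if the subset is $\F^n$.
For a total function $f$ in $m$ variables, the \emph{composition}
$$(f\diamond g)(x^1,\ldots,x^m)=f\big(g(x^1),\ldots,g(x^m)\big)$$
is defined whenever all of $x^1,\ldots,x^m$ lie in the domain of $g$.
\end{definition}

\begin{definition}[the measure $\mu$]
A \emph{formula} is a rooted binary tree whose leaves carry literals or constants
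and whose inner nodes carry gates. We consider the \emph{De Morgan basis}
$\{\wedge,\vee\}$, for which we put $\kappa=2$, and the \emph{full binary basis},
for which we put $\kappa=1$.
By $D(g)$ and $L(g)$ we denote the least depth and the least number of leaves of a
formula that agrees with $g$ on its domain.
Throughout the paper, one of the two bases is fixed, and $\mu$ is one of the measures
$D$ and $\log L$. For a vector-valued or matrix-valued map, $\mu$ is the maximum
over the coordinates.
\end{definition}

Our main result is the following.

\begin{theorem}\label{t:1}
For infinitely many $m$ there is a partial function $g$ in $n$ variables such that
$\log n\le m^{3/4}$, $\mu(g)\ge m-m^{3/4}$, and
$$\mu(f\diamond g)\le\mu(g)+m^{3/4}$$
for every total function $f$ in $m$ variables.
\end{theorem}

Taking $f$ with $\mu(f)\ge m/2$, which exists by counting, we obtain the next statement.

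\begin{corollary}
For all constants $\varepsilon>0$, $C$, and $\alpha<4/3$, there are a nonconstant total $f$
and a nonconstant partial $g$ such that
$\mu(f\diamond g)<\mu(g)+\varepsilon\mu(f)-C(\log mn)^\alpha$.
\end{corollary}

The loss can also be a constant fraction of the whole sum.

\begin{theorem}\label{t:2}
There are $\eta>0$ and a sequence of pairs $(f,g)$, with $f$ total, $g$ partial, and
$mn\to\infty$, such that $\mu(f),\mu(g)\ge(\log mn)^{1+\eta}$ and
$$\mu(f\diamond g)\le\Big(\frac{\kappa}{\kappa+1}+o(1)\Big)\big(\mu(f)+\mu(g)\big).$$
\end{theorem}

\begin{remark}
For the De Morgan basis the factor is $2/3$, at superlogarithmic depth.
The factor in \cite{KK} is $3/4$, at logarithmic depth but for total functions.
For the full binary basis we get $1/2$. This is the least possible value, because
$\mu(f\diamond g)\ge\max\{\mu(f),\mu(g)\}$ for nonconstant $f$ and $g$.
\end{remark}

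The proofs are built around one partial function.

\begin{definition}[rank problem]
Let $\ell>2r\ge2$. For an $\ell\times\ell$ matrix $A$ over $\F$ and $v\in\F$, put
$$g_{r,\ell}(A)=v\quad\mbox{if}\quad \rk(A+vI)\le r.$$
At most one $v$ satisfies this condition. If none does, then $g_{r,\ell}(A)$ is undefined.
\end{definition}

Denote by $\delta(r)$ the value of $\mu$ for the determinant of an $r\times r$ matrix over $\F$.

\begin{remark}\label{r:total}
1) The growth of $\delta$ is not known, and the proof of Theorem~\ref{t:1} covers
both possibilities. If $\delta(2^t)\ge t^{7/5}$ for infinitely many $t$,
then $g$ is a rank problem. Otherwise, we find a total $g$.
In particular, if (\ref{e:weak}) is true for total functions,
then the rank problems violate it.

2) In the first case our formula for $f\diamond g$ needs all the $m$ matrices to lie
in the domain of $g$, and we do not know how to remove this requirement.

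3) An optimal formula for $g$ computes a total function $g'$ with $\mu(g')=\mu(g)$.
So the Karchmer--Wigderson game of a total function can have a subrectangle that is
as hard as the whole game but does not obey (\ref{e:weak}).
Hence a proof of (\ref{e:weak}) for total functions cannot start by passing to an
arbitrary hardest subrectangle of the inner game.
\end{remark}

\begin{remark}
Three ideas are borrowed.
Computing on the eigenvalues of matrices with a common eigenvector is the principle of the
homomorphic encryption of Gentry, Sahai, and Waters \cite{GSW}.
Basing the indistinguishability of matrices of different ranks by shallow circuits on
worst-case hardness is due to Degwekar, Vaikuntanathan, and Vasudevan \cite{DVV};
see \cite{WP} for homomorphic encryption in that setting.
The algorithm in Lemma~\ref{l:tree} is that of Cook and Mertz \cite{CM}, who also noted
that, together with the conjecture, it separates logarithmic space from $\mathrm{NC}^1$.
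Our task is to find one eigenvector for $m$ unrelated matrices at a cost that exceeds
the complexity of a single instance only by a lower-order term.
\end{remark}

Section~\ref{s:aux} collects the tools. In Section~\ref{s:proof} we prove three
propositions on the rank problem and derive both theorems.
Appendix~A works through a small case of the main construction,
and Appendix~B summarizes the notation.

\section{Auxiliary statements.}\label{s:aux}

We begin with standard facts; see \cite{Weg} for (a)--(c) and \cite{Ber} for the
upper bound in (d).

\begin{lemma}\label{l:std}
{\rm(a)} If $h=\Phi(h_1,\ldots,h_N)$ on the domain of $h$, then
$\mu(h)\le\mu(\Phi)+\max_i\mu(h_i)$. Also, $\mu\le D$.

{\rm(b)} The sum of $N$ elements of $\F$ has depth at most $\kappa\lceil\log N\rceil$.
Comparing the number of ones among $N$ bits with a constant has depth $O(\log N)$.
The product of $m\ge2$ matrices of order $\ell\ge2$ has depth $O(\log m\log\ell)$.

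{\rm(c)} Some total function $f$ in $m$ variables has $\mu(f)\ge m-O(\log m)$.

{\rm(d)} The function $\delta$ is nondecreasing, and $\delta(r)=O(\log^2r)$.
\end{lemma}

In the next lemma it is essential that $\delta(k)$ has the coefficient $1$.
So all the determinants have to be evaluated in parallel.

\begin{lemma}\label{l:ker}
Let $N\ge k\ge2$. There is a map that assigns to each $N\times k$ matrix $B$ of rank
less than $k$ a nonzero vector of $\ker B$, and whose measure is at most
$\delta(k)+O(\log N)$.
\end{lemma}
\begin{proof}
A \emph{trial} consists of a number $\rho\in\{0,\ldots,k-1\}$, a $\rho\times N$ matrix $P$,
a $k\times\rho$ matrix $Q$, and a vector $q\in\F^k$. It produces the candidate
$$x=q+Q\,\adj(PBQ)\,PBq,$$
where $x=q$ if $\rho=0$. Suppose that
\begin{equation}\label{e:trial}
\rk B=\rho,\qquad \det(PBQ)=1,\qquad q\notin\im Q .
\end{equation}
Then $x\ne0$ and $PBx=PBq+PBq=0$. The matrices $PB$ and $B$ both have rank $\rho$,
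so they have the same kernel. Thus $Bx=0$.

Fix $B$, put $\rho=\rk B$, and choose $P$, $Q$, $q$ uniformly and independently.
The columns of $BQ$ form a basis of $\im B$ with probability
$\prod_{i=1}^{\rho}(1-2^{-i})>1/4$.
For such $Q$ the matrix $PBQ$ is uniform, and so it is invertible with probability
greater than $1/4$. For any $P$ and $Q$, we have $q\notin\im Q$ with probability at least $1/2$.
Hence (\ref{e:trial}) holds with probability greater than $1/32$.

For each $\rho$, take $32(Nk+1)$ independent trials. A given $B$ satisfies (\ref{e:trial})
for none of them with probability at most $e^{-Nk-1}<2^{-Nk}$.
So we can fix a list of trials that contains a successful one for every $B$ of rank less than $k$.

The entries of the matrices $\adj(PBQ)$ are determinants of order less than $k$ whose
entries are linear forms in the entries of $B$.
Their measure is at most $\delta(k)+O(\log N)$.
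From these values and $B$, a formula of depth $O(\log N)$ computes all the candidates,
checks the conditions $x\ne0$ and $Bx=0$, and outputs the first candidate that passes.
It remains to apply Lemma~\ref{l:std}(a).
\end{proof}

The last lemma is a consequence of the tree evaluation algorithm \cite{CM}.
We include a proof of the case that we need.

\begin{lemma}\label{l:tree}
There is an absolute integer constant $C$ with the following property.
If $m\ge2$, $k\le m$, and $f_1,\ldots,f_k$ are total functions in $m$ variables, then
$$\mu(f_1\diamond\cdots\diamond f_k)\le\delta\big(2^{Cm\lceil\log m\rceil}\big).$$
\end{lemma}
\begin{proof}
Let $K$ be a field of characteristic $2$ with $m+2\le|K|\le2m+4$.
The sum $\sum_{\omega\in K^*}\omega^j$ equals $1$ for $j=0$ and $0$ for $1\le j\le m$.
So the multilinear polynomial $\hat f$ of any total function $f$ in $m$ variables satisfies
\begin{equation}\label{e:line}
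\sum_{\omega\in K^*}\hat f(\omega y+v)=f(v),\qquad y\in K^m,\ v\in\F^m .
\end{equation}

View $F=f_1\diamond\cdots\diamond f_k$ as an $m$-ary tree of height $k$, and take
registers $R_0,\ldots,R_m\in K$. We define a procedure $\mathrm{Add}(a,i)$
that adds the value of a node $a$ to $R_i$ and restores all the other registers.
If $a$ is a leaf, it reads the corresponding variable and adds it to $R_i$.
Otherwise, let $a$ carry the function $f$ and have the children $a_1,\ldots,a_m$,
and let $j_1<\cdots<j_m$ be the register indices different from $i$.
For each $\omega\in K^*$, do the following:
\begin{enumerate}
\item multiply $R_{j_1},\ldots,R_{j_m}$ by $\omega$;
\item call $\mathrm{Add}(a_b,j_b)$ for $b=1,\ldots,m$;
\item add $\hat f(R_{j_1},\ldots,R_{j_m})$ to $R_i$;
\item repeat the calls of step 2, and then multiply $R_{j_1},\ldots,R_{j_m}$ by $\omega^{-1}$.
\end{enumerate}
The procedure is correct by (\ref{e:line}) and induction on the height.
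Applied to the root with $i=0$ and zero registers, it leaves $F(x)$ in $R_0$.

A state of this computation consists of the registers and the recursion stack.
Each of the at most $k+1$ levels of the stack stores $i$, $\omega$, $b$, and the number
of the step. So the number of states is $S=2^{O(m\log m)}$.
Each move depends on at most one variable.
The stack evolves independently of the input and of the registers, and it never repeats.
Hence the graph of all possible moves is acyclic.

Merge the final states with $R_0=1$ into one accepting state, and let $W(x)$ be the
adjacency matrix, over $\F$, of the moves allowed on the input $x$.
Its entries are constants and literals.
In a suitable order of the states, $I+W(x)$ is unitriangular.
The entry of $(I+W(x))^{-1}=\sum_{j\ge0}W(x)^j$ indexed by the initial and the accepting
states is $F(x)$. By Cramer's rule, $F(x)$ is a minor of $I+W(x)$.
Thus $\mu(F)\le\delta(S)$.
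\end{proof}

\section{Proof of the theorems.}\label{s:proof}

The first two propositions bound $\mu(g_{r,\ell})$ from below and
$\mu(f\diamond g_{r,\ell})$ from above. In both, $\ell$ enters only through $\log\ell$,
so we are free to make $\ell$ polynomially larger than $r$.

\begin{proposition}\label{p:low}
$\mu(g_{r,\ell})\ge\delta(r)-O(\log\ell)$.
\end{proposition}
\begin{proof}
Let $\Phi$ be an optimal formula for $g_{r,\ell}$. It has a value on every
$\ell\times\ell$ matrix, and we regard this value as the real number $0$ or $1$.
For $0\le i\le\ell$, let $d_i$ be the mean of $\Phi(I+A)-\Phi(A)$ over all the matrices $A$
of rank $i$. By the definition of $g_{r,\ell}$, we have $d_0=\cdots=d_r=1$.
The map $A\mapsto I+A$ is a bijection, so the mean over all matrices is $0$.
Hence some $d_j$ is nonpositive.

Thus $\min\{d_0,\ldots,d_i\}$ drops by at least $1$ as $i$ goes from $r$ to $\ell$.
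At some step it drops by at least $1/\ell$. This gives an index $i$, $r<i\le\ell$, with
\begin{equation}\label{e:gap}
d_j\ge d_i+1/\ell\qquad\mbox{for all }j<i .
\end{equation}

For an $r\times r$ matrix $M$, consider the $\ell\times\ell$ matrix
$M'=\diag(M,I_{i-r},0)$. Its rank is $i$ if $\det M=1$, and is less than $i$ otherwise.
Put $T=8\ell^2(r^2+2)$, choose invertible $\ell\times\ell$ matrices
$P_1,Q_1,\ldots,P_T,Q_T$ uniformly and independently, and let
$$a(M)=\frac1T\sum_{s=1}^T\big(\Phi(I+P_sM'Q_s)-\Phi(P_sM'Q_s)\big).$$
Each $P_sM'Q_s$ is uniform among the matrices of rank $\rk M'$.
So the summands are independent, lie in $[-1,1]$, and have the mean $d_{\rk M'}$.
By Hoeffding's inequality,
$$\Pr\Big[\,\big|a(M)-d_{\rk M'}\big|\ge\frac1{2\ell}\Big]\le2e^{-T/(8\ell^2)}<2^{-r^2}.$$
Hence the matrices $P_s$, $Q_s$ can be fixed so that this event occurs for no $M$.
Then, by (\ref{e:gap}),
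$$\det M=1\iff a(M)<d_i+\frac1{2\ell}.$$

The right side is a threshold condition on $2T$ values of $\Phi$, half of them negated.
The arguments of $\Phi$ are affine forms in the $r^2$ entries of $M$.
By Lemma~\ref{l:std}(a,b), we get $\delta(r)\le\mu(g_{r,\ell})+O(\log\ell)$.
\end{proof}

The next proposition is the main step.
The formula in it has two parts, a matrix $Z$, which depends on $f$,
and vectors $x_j$, which do not.
Neither part uses the other, so we pay the maximum of their costs instead of the sum.

\begin{proposition}\label{p:up}
Let $m\ge2$, $r\ge1$, $k=mr+1$, and $\ell=(2mr+1)k$.
Then for every total function $f$ in $m$ variables
$$\mu(f\diamond g_{r,\ell})\le\max\{\delta(k),\,\kappa m\}+O(\log m\log\ell).$$
\end{proposition}
\begin{proof}
Let $A_1,\ldots,A_m$ lie in the domain of $g_{r,\ell}$. Write
$$A_b=v_bI+E_b,\qquad v_b=g_{r,\ell}(A_b),\qquad\rk E_b\le r.$$
We have to compute $f(v)$, where $v=(v_1,\ldots,v_m)$.

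\underline{Step 1}. Put
$$Z=\sum_{u\in f^{-1}(1)}\big(A_1+(1+u_1)I\big)\cdots\big(A_m+(1+u_m)I\big).$$
This is a sum of at most $2^m$ products of $m$ matrices. By Lemma~\ref{l:std}(b),
\begin{equation}\label{e:Z}
\mu(Z)\le\kappa m+O(\log m\log\ell).
\end{equation}
The product $\prod_b(v_b+1+u_b)$ equals $1$ for $u=v$ and $0$ otherwise. Therefore
\begin{equation}\label{e:eig}
E_1x=\cdots=E_mx=0\quad\Longrightarrow\quad Zx=f(v)\,x .
\end{equation}

\underline{Step 2}. We look for such a vector $x$ without computing $v$ first.
Partition the $\ell$ coordinates into blocks $J_1,\ldots,J_{2mr+1}$ of size $k$,
and let $V_j$ be the space of the vectors supported on $J_j$.
From each $A_b$ take the submatrix with the columns in $J_j$ and the rows outside $J_j$.
Stack these $m$ submatrices into an $m(\ell-k)\times k$ matrix $B_j$.

These submatrices contain no diagonal entries, so they are also submatrices of
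$E_1,\ldots,E_m$. Hence $\rk B_j\le mr<k$.
Lemma~\ref{l:ker} gives a nonzero vector of $\ker B_j$, which we regard as a vector
$x_j\in V_j$. Since $k\le m(\ell-k)\le\ell^2$, we have
\begin{equation}\label{e:x}
\mu(x_j)\le\delta(k)+O(\log\ell).
\end{equation}
By the choice of $x_j$, every $E_bx_j$ vanishes outside $J_j$. That is,
\begin{equation}\label{e:cap}
E_bx_j\in V_j\cap\im E_b,\qquad b=1,\ldots,m .
\end{equation}

\underline{Step 3}. Call $j$ \emph{bad} if $V_j\cap\im E_b\ne\{0\}$ for some $b$.
Nonzero vectors taken from different spaces $V_j$ are linearly independent,
and $\dim\im E_b\le r$. So each $b$ makes at most $r$ indices bad, and
at most $mr$ of the $2mr+1$ indices are bad.

If $j$ is not bad, then $Zx_j=f(v)x_j$ by (\ref{e:cap}) and (\ref{e:eig}).
Since $x_j\ne0$, we conclude that
$$f(v)=1\iff Zx_j\ne0\ \mbox{ for more than $mr$ indices }j.$$
The right side has depth $O(\log\ell)$ as a function of the entries of
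$Z,x_1,\ldots,x_{2mr+1}$.
The claim now follows from (\ref{e:Z}), (\ref{e:x}), and Lemma~\ref{l:std}(a).
\end{proof}

To compare the two bounds, we choose $r$ at which $\delta$ grows slowly.

\begin{proposition}\label{p:hard}
Let $\beta>1$, and suppose that $\delta(2^t)\ge t^\beta$ for infinitely many integers $t$.
Then for infinitely many $m$ there is a rank problem $g$ in $n$ variables such that
$$\log n=O(m^{1/\beta}),\qquad \mu(g)\ge\kappa m-O(m^{1/\beta}),\qquad
\mu(f\diamond g)\le\kappa m+O(m^{1/\beta}\log m)$$
for every total function $f$ in $m$ variables.
\end{proposition}
\begin{proof}
Take a large $t_0$ with $\delta(2^{t_0})\ge t_0^\beta$, and put $h=\lceil3\log t_0\rceil$.
The segment $[t_0,2t_0]$ contains $\lfloor t_0/h\rfloor$ consecutive segments $[t,t+h]$
with integer ends. By Lemma~\ref{l:std}(d), the corresponding differences
$\delta(2^{t+h})-\delta(2^t)$ add up to $O(t_0^2)$. So for one of these segments
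$$\delta(2^{t+h})\le\delta(2^t)+O(t_0\log t_0).$$

Put $r=2^t$ and $m=\lfloor\delta(r)/\kappa\rfloor$. Then
$m\ge t_0^\beta/2-1$ and $m=O(t_0^2)$.
Define $k$ and $\ell$ as in Proposition~\ref{p:up}, and let $g=g_{r,\ell}$.
We have $\log n=2\log\ell=O(t_0)$.
For large $t_0$ we also have $m+1\le2^h$, whence $k\le2^{t+h}$ and
$$\delta(k)\le\delta(r)+O(t_0\log t_0)\le\kappa m+O(t_0\log t_0).$$
Proposition~\ref{p:low} gives $\mu(g)\ge\kappa m-O(t_0)$, and
Proposition~\ref{p:up} gives $\mu(f\diamond g)\le\kappa m+O(t_0\log t_0)$.
Finally, $t_0=O(m^{1/\beta})$, and $m$ tends to infinity together with $t_0$.
\end{proof}

If the hypothesis of Proposition~\ref{p:hard} fails, then determinants are cheap.
By Lemma~\ref{l:tree}, so are iterated compositions, and one of their steps
supplies the required example.

\begin{proof}[Proof of Theorem~\ref{t:1}]
\underline{Case 1}: $\delta(2^t)\ge t^{7/5}$ for infinitely many $t$.
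Apply Proposition~\ref{p:hard} with $\beta=7/5$.
Since $\kappa\ge1$ and $m^{5/7}\log m=o(m^{3/4})$, all three inequalities hold
when $m$ is large.

\underline{Case 2}: $\delta(2^t)<t^{7/5}$ for all large $t$.
Let $m$ be large and $k=\lceil m^{7/10}\rceil$.
By Lemma~\ref{l:std}(c), there is a total function $G_1$ in $m$ variables with
$\mu(G_1)\ge m-O(\log m)$. For $j=1,\ldots,k$ put $G_{j+1}=f_j\diamond G_j$,
where $f_j$ maximizes $\mu(f\diamond G_j)$ over all total $f$ in $m$ variables.
A single variable is a possible choice of $f$, so $\mu(G_{j+1})\ge\mu(G_j)$.

By Lemma~\ref{l:tree}, $\mu(G_{k+1})=O\big((m\log m)^{7/5}\big)$.
Hence for some $j\le k$
$$\mu(G_{j+1})-\mu(G_j)=O\big(m^{7/10}(\log m)^{7/5}\big)=o(m^{3/4}).$$
Take $g=G_j$. Then $\log n=j\log m\le m^{3/4}$ and $\mu(g)\ge\mu(G_1)\ge m-m^{3/4}$.
By the choice of $f_j$, every $f$ satisfies
$\mu(f\diamond g)\le\mu(G_{j+1})\le\mu(g)+m^{3/4}$.
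\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
\underline{Case 1}: the hypothesis of Proposition~\ref{p:hard} holds for some $\beta>1$.
Take $g$ from that proposition and $f$ from Lemma~\ref{l:std}(c). Then
$$\mu(f)\ge(1-o(1))m,\qquad\mu(g)\ge(\kappa-o(1))m,\qquad
\mu(f\diamond g)\le(\kappa+o(1))m .$$
Since $\log mn=O(m^{1/\beta})$, any positive $\eta<\beta-1$ is suitable.

\underline{Case 2}: $\delta(2^t)\le t^{1+o(1)}$.
For large $s$, take a total function $F_0$ in $s$ variables with $\mu(F_0)\ge s/2$.
Put $F_{i+1}=F_i\diamond F_i$ and $p=\lfloor\frac12\log s\rfloor$.
All the $F_i$ are nonconstant, so $\mu(F_{i+1})\ge\mu(F_i)\ge s/2$.

The function $F_p$ is a composition of $2^p\le\sqrt s$ copies of $F_0$.
By Lemma~\ref{l:tree}, $\mu(F_p)\le s^{1+o(1)}$.
So the product of the $p$ ratios $\mu(F_{i+1})/\mu(F_i)$, $0\le i<p$, is at most
$s^{o(1)}=2^{o(p)}$, and the least of them is $1+o(1)$.
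For the corresponding $i$, take $f=g=F_i$. Then
$$\mu(f\diamond g)\le\big(\tfrac12+o(1)\big)\big(\mu(f)+\mu(g)\big),$$
and $\frac12\le\frac\kappa{\kappa+1}$.
Moreover, $\log mn\le\sqrt s\log s$, so $\eta=1/2$ is suitable.
\end{proof}

\section*{Appendix A. An example}

We follow the proof of Proposition~\ref{p:up} for $m=2$, $r=1$, and $f(u_1,u_2)=u_1u_2$.
Here $k=3$, $\ell=15$, and $Z=A_1A_2$.
The blocks are $J_1=\{1,2,3\}$, \ldots, $J_5=\{13,14,15\}$.
Let $e_1,\ldots,e_{15}$ be the standard basis, and put
$$y=e_1+e_2+\cdots+e_{15},\qquad z=e_1+e_4+e_7+e_{10}+e_{13},$$
$$A_1=I+e_2\,y^{\mathsf T},\qquad A_2=I+(e_4+e_5)\,z^{\mathsf T}.$$
Then $v=(1,1)$ and $f(v)=1$. The bad indices are $1$ and $2$.

1) For $j=3,4,5$, condition (\ref{e:cap}) says that
$y^{\mathsf T}x_j=z^{\mathsf T}x_j=0$.
So $x_j=e_{3j-1}+e_{3j}$, and $Zx_j=x_j\ne0$.

2) For $j=1$, it only says that $z^{\mathsf T}x_1=0$.
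This allows $x_1=e_2$, for which $Zx_1=A_1e_2=0$.

3) For $j=2$, it only says that $y^{\mathsf T}x_2=0$.
This allows $x_2=e_4+e_5$, for which $A_2x_2=0$ and so $Zx_2=0$.

Thus both bad blocks can give the wrong answer, and the other three outvote them.

\section*{Appendix B. Notation list}
\begin{itemize}
\item $\F$ is the field of two elements, and $I$ is the identity matrix.
\item $\im A$ is the column space of $A$, and $\adj A$ is its adjugate.
\item $(f\diamond g)(x^1,\ldots,x^m)=f(g(x^1),\ldots,g(x^m))$, where each $x^b$ has $n$ bits.
\item $D$ is formula depth, $L$ is formula size, and $\mu$ is $D$ or $\log L$.
\item $\kappa=2$ for the De Morgan basis, and $\kappa=1$ for the full binary basis.
\item $\delta(r)$ is the value of $\mu$ for the determinant of order $r$ over $\F$.
\item $g_{r,\ell}(A)=v$ if $A$ is an $\ell\times\ell$ matrix with $\rk(A+vI)\le r$.
\end{itemize}

\begin{thebibliography}{99}

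\bibitem{Ber} S.~J.~Berkowitz,
On computing the determinant in small parallel time using a small number of processors,
Inform. Process. Lett. 18 (1984) 147--150.

\bibitem{CKMS} N.~Chukhin, A.~S.~Kulikov, I.~Mihajlin, A.~V.~Smal,
Solving one of many instances is almost as hard as solving one,
arXiv:2611.36230.

\bibitem{CM} J.~Cook, I.~Mertz,
Tree evaluation is in space $O(\log n\cdot\log\log n)$,
in: Proc. STOC 2024.

\bibitem{DVV} A.~Degwekar, V.~Vaikuntanathan, P.~N.~Vasudevan,
Fine-grained cryptography,
in: Proc. CRYPTO 2016.

\bibitem{RMNPR} S.~F.~de~Rezende, O.~Meir, J.~Nordstr\"om, T.~Pitassi, R.~Robere,
KRW composition theorems via lifting,
arXiv:2007.02740.

\bibitem{DM} I.~Dinur, O.~Meir,
Toward the KRW composition conjecture: cubic formula lower bounds via communication complexity,
Comput. Complexity 27 (2018) 375--462.

\bibitem{GMWW} D.~Gavinsky, O.~Meir, O.~Weinstein, A.~Wigderson,
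Toward better formula lower bounds: the composition of a function and a universal relation,
SIAM J. Comput. 46 (2017) 114--131.

\bibitem{GSW} C.~Gentry, A.~Sahai, B.~Waters,
Homomorphic encryption from learning with errors: conceptually-simpler,
asymptotically-faster, attribute-based,
in: Proc. CRYPTO 2013.

\bibitem{Has} J.~H{\aa}stad,
The shrinkage exponent of De Morgan formulas is $2$,
SIAM J. Comput. 27 (1998) 48--64.

\bibitem{KK} A.~Karchmer, M.~Karchmer,
A counterexample to a strong form of the KRW conjecture,
arXiv:2612.41222.

\bibitem{KRW} M.~Karchmer, R.~Raz, A.~Wigderson,
Super-logarithmic depth lower bounds via the direct sum in communication complexity,
Comput. Complexity 5 (1995) 191--204.

\bibitem{KW} M.~Karchmer, A.~Wigderson,
Monotone circuits for connectivity require super-logarithmic depth,
SIAM J. Discrete Math. 3 (1990) 255--265.

\bibitem{Meir} O.~Meir,
Toward better depth lower bounds: a KRW-like theorem for strong composition,
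in: Proc. FOCS 2023; arXiv:2306.00615.

\bibitem{WP} Y.~Wang, J.~Pan,
Non-interactive zero-knowledge proofs with fine-grained security,
in: Proc. EUROCRYPT 2022.

\bibitem{Weg} I.~Wegener,
The Complexity of Boolean Functions,
Wiley--Teubner, 1987.

\end{thebibliography}

\end{document}
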